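\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bp}{\begin{proof}}
\newcommand{\ep}{\end{proof}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MB}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\li}{\ell^\infty}
\newcommand{\Dhat}{\hat{\Delta}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
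\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Martin boundaries of hyperbolic discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Call a finitely generated discrete quantum group hyperbolic if the graph defined by its fusion rules is Gromov hyperbolic. We construct a Gromov compactification of every such quantum group and prove that it is the Martin compactification of every invariant, irreducible, finite range quantum random walk, provided the quantum dimension function is nonamenable or the walk is killed at a positive rate. This is a quantum version of Ancona's theorem. We show that the boundary is minimal and carries the Poisson boundary. We also prove that every hyperbolic discrete quantum group is bi-exact, so that its von Neumann algebra is solid in the generalized sense.
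\end{abstract}

\maketitle

\section*{Introduction}

In negative curvature, random walks and geodesics see the same boundary. For free groups and trees this goes back to Dynkin and Malyutov~\cite{DM}, Derriennic~\cite{D}, and Picardello and Woess~\cite{PW}. The general result is due to Ancona~\cite{A}: on a hyperbolic graph, the Martin compactification of a uniformly irreducible finite range random walk with spectral radius less than one is the Gromov compactification, and all boundary points are minimal. The same geometry has strong consequences for operator algebras. Hyperbolic groups are exact and have the Akemann--Ostrand property, and Ozawa~\cite{O} deduced from this that their von Neumann algebras are solid.

Following the work of Biane~\cite{Bi} on duals of compact groups, Poisson and Martin boundaries of discrete quantum groups were introduced by Izumi~\cite{I} and by Neshveyev and Tuset~\cite{NT1}. Quantum counterparts of the above results have been obtained for several tree-like examples. The Martin boundary was computed for the dual of $SU_q(2)$ in~\cite{NT1}, for the duals of free orthogonal quantum groups by Vaes, Vergnioux and Vander Vennet~\cite{VV,VVV0}, and for the duals of quantum automorphism groups by De Rijdt and Vander Vennet~\cite{DRVV}. Malacarne and Neshveyev~\cite{MN} treated the free unitary case, where they identified it with the boundary constructed in~\cite{VVV}. The Akemann--Ostrand property of free quantum groups was established in~\cite{V,VV,VVV}, and Isono~\cite{Is} extended it to their free products. The computations of the Martin boundaries all rest on formulas or estimates for intertwiners that come from $SU_q(2)$. As far as we know, there has been no quantum theory of hyperbolicity of which these results are special cases.

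The aim of this paper is to provide one. We call a finitely generated discrete quantum group $\Gamma=\hat G$ \emph{hyperbolic} if the graph with vertex set $\Irr(G)$ defined by tensoring with a generating representation is Gromov hyperbolic. This is a condition on the fusion rules alone. It holds for hyperbolic groups and for the examples above, it is stable under free products and free wreath products, and there are one-ended examples that are neither groups nor duals of groups. We define a Gromov compactification $\BB\subset\li(\Gamma)$, modelled on~\cite{VV,VVV}, and prove the following.
\begin{enumerate}
\item[-] If $\Gamma$ is nonamenable or non-Kac, then $\BB$ is the Martin compactification of every invariant, irreducible, finite range quantum random walk on $\Gamma$. For killed walks no extra assumption is needed (Theorem~\ref{thm:main}).
\item[-] Every positive harmonic element has a unique representing functional on the boundary, and the Poisson boundary is the von Neumann algebra generated by the boundary in the harmonic state (Corollary~\ref{cor:Poisson}).
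\item[-] Every hyperbolic $\Gamma$ is bi-exact, and $L^\infty(G)$ is generalized solid (Theorem~\ref{thm:biexact}).
\end{enumerate}

It is not obvious that the fusion rules should determine so much, since the graph describes only the center of $\li(\Gamma)$. For a free orthogonal quantum group it is a half-line, while the boundary is an infinite dimensional noncommutative algebra. Moreover, the exponential estimates used in~\cite{VV,MN} fail in our generality: in the free product of $\Z$ and the dual of $SU(2)$ the corresponding quantities decay polynomially.

As in~\cite{MN}, we view a quantum random walk as a walk on the classical graph with coefficients in spaces of intertwiners. Three observations then replace the explicit estimates. First, the Martin kernel is a bounded martingale, so its increments along each geodesic ray are square summable. Second, the excess $|t|-|s|$ of the length of a component $t$ of $s\otimes V$ can only decrease when $s$ moves along a geodesic ray, so the ray eventually lifts to geodesics. Third, once $s$ leaves the ray, the components of $s\otimes V$ on which the Martin kernel takes different values move apart and can no longer interact. The first two facts control the kernel near a ray, and the third one extends this control to a whole neighborhood of its endpoint.

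\section{Preliminaries}\label{s1}

\subsection{Discrete quantum groups and their Cayley graphs}

Our conventions are those of~\cite{NT,MN}. Let $G$ be a compact quantum group, $\Gamma=\hat G$ and $I=\Irr(G)$. We identify $s\in I$ with a representative acting on a space $H_s$, denote the trivial representation by $e$, and write $t\prec X$ if $t\in I$ occurs in $X\in\Rep G$. The algebras $c_c(\Gamma)\subset c_0(\Gamma)\subset\li(\Gamma)$ are the algebraic, $c_0$- and $\li$-direct sums of the algebras $B(H_s)$, and $I_s$ is the unit of $B(H_s)$. The center of $\li(\Gamma)$ is $\li(I)$. The image of $h\in\li(\Gamma)$ in $B(H_X)$ is denoted by $h_X$, so $h_{X\otimes Y}$ is the image of $\Dhat(h)$.

We write $d_X$ for the quantum dimension, $R_X\in\Mor(e,\bar X\otimes X)$ for a standard solution of the conjugate equations, and $\tr$ for the normalized categorical traces. The invariant state on $B(H_r)$ is $\phi_r=d_r^{-1}R_r^*(1\otimes\cdot)R_r$. For a morphism $T$ we put $\|T\|_2=\tr(T^*T)^{1/2}$. If $t\prec s\otimes V$, then $s\prec t\otimes\bar V$, so $d_t\ge d_s/d_V$. Hence every nonzero projection in $\End(s\otimes V)$ has trace at least $d_V^{-2}$, and
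\begin{equation}\label{eq:norms}
\|T\|_2\le\|T\|\le d_V\|T\|_2\quad\text{for all morphisms $T$ with source $s\otimes V$}.
\end{equation}

Let $\OO(x,Y)$ be an orthonormal basis of $\Mor(x,Y)$, that is, a maximal family of isometries with mutually orthogonal ranges. For an isometry $v\in\Mor(x,X\otimes b)$, with $x,b\in I$, put
$$
\psi_v(T)=v^*(1\otimes T)v,\qquad T\in B(H_b).
$$
We often omit tensoring with identities on the right. Thus we also apply $\psi_v$ to $T\in B(H_b\otimes H_V)$.

Frobenius reciprocity maps $\OO(t,r\otimes s)$ to $(d_t/d_s)^{1/2}$ times an orthonormal basis of $\Mor(s,\bar r\otimes t)$, and similarly on the other side. Therefore, for $h\in\li(\Gamma)$, $q\in\li(I)$ and $T\in B(H_z)$,
\begin{align}
(\phi_r\otimes\iota)(h_{r\otimes s})&=\sum_{t\in I}\frac{d_t}{d_rd_s}\sum_{v\in\OO(s,\bar r\otimes t)}\psi_v(h_t),\label{eq:left}\\
(\iota\otimes R_z^*)(q_{x\otimes\bar z}\otimes T)(\iota\otimes R_z)&=\sum_{a\in I}q(a)\frac{d_a}{d_x}\sum_{v\in\OO(x,a\otimes z)}\psi_v(T).\label{eq:right}
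\end{align}

We always assume that $I$ is infinite and $\Gamma$ is finitely generated. Fix a self-conjugate representation $U$ containing $e$ such that every $s\in I$ occurs in a tensor power of $U$. The \emph{Cayley graph} of $\Gamma$ has vertex set $I$, with distinct $s$ and $t$ adjacent if $t\prec U\otimes s$, cf.~\cite{V}. It is connected and has bounded degree. Denote its metric by $\dist$ and put $|s|=\dist(e,s)$ and $|X|=\max_{s\prec X}|s|$. If $t\prec X\otimes s$, then $\dist(s,t)\le|X|$. If $t\prec s\otimes V$, then $||t|-|s||\le|V|$, but $s$ and $t$ can be far apart.

\subsection{Hyperbolic graphs}

Put $(s|t)_u=\frac12(\dist(s,u)+\dist(t,u)-\dist(s,t))$ and $(s|t)=(s|t)_e$. We say that $\Gamma$ is \emph{hyperbolic} if there is an integer $\delta\ge0$ such that
\begin{equation}\label{eq:hyp}
(s|t)\ge\min\{(s|u),(u|t)\}-\delta\quad\text{for all}\ \ s,t,u\in I.
\end{equation}
Different choices of $U$ give bi-Lipschitz equivalent metrics, so this does not depend on $U$. From now on $\Gamma$ is assumed to be hyperbolic.

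Let $\bar I=I\cup\partial I$ be the Gromov compactification of the graph, see~\cite[Section~22]{W}. For each $\xi\in\partial I$ fix a geodesic ray $(\xi_n)_{n\ge0}$ from $e$ to $\xi$, and put $(s|\xi)=\lim_n(s|\xi_n)$. The limit is increasing, and~\eqref{eq:hyp} remains true when one of the points is $\xi$. We have $s\to\xi$ if and only if $(s|\xi)\to\infty$. The function
$$
D_\xi(s)=|s|-(s|\xi)=\lim_n\,(e|\xi_n)_s
$$
is $1$-Lipschitz and measures the distance to the ray. Indeed, $0\le\min\{n,(s|\xi)\}-(s|\xi_n)\le\delta$, so
\begin{equation}\label{eq:ray}
0\le\dist(s,\xi_n)-D_\xi(s)-|n-(s|\xi)|\le2\delta.
\end{equation}
We say that $s\to\xi$ \emph{conically} if $s\to\xi$ and $D_\xi(s)$ stays bounded. If a path $(t_n)_n$ with $|t_{n+1}|=|t_n|+1$ converges to $\eta\in\partial I$, then $D_\eta(t_n)\le\delta$ by~\eqref{eq:hyp}.

\subsection{Quantum random walks}

Let $\mu$ be a finitely supported positive measure on $I$ that is \emph{generating}: every $s\in I$ occurs in a tensor product of elements of $\supp\mu$. We call $\mu$ \emph{admissible} if either $\mu(I)<1$, or $\mu(I)=1$ and the quantum dimension function is nonamenable. Nonamenability means that for some $X$ the operator $\lambda_X$ of left multiplication by $X$ on $\ell^2(I)$ has norm less than $d_X$. It holds whenever $\Gamma$ is nonamenable or non-Kac, see~\cite[Section~2.7]{NT}. The measure $\check\mu(s)=\mu(\bar s)$ is admissible together with $\mu$.

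The operator $P_\mu=\sum_r\mu(r)(\phi_r\otimes\iota)\Dhat$ on $\li(\Gamma)$ satisfies $(P_\mu\otimes\iota)\Dhat=\Dhat P_\mu$. On $\li(I)$ it is given by the matrix
$$
p(s,t)=\sum_r\mu(r)\frac{d_t}{d_rd_s}\dim\Mor(t,r\otimes s).
$$
It has range at most $S=\max_{r\in\supp\mu}|r|$. It is uniformly irreducible, since $p^{(n)}(s,t)\ge\mu^{*n}(u)d_u^{-2}$ for $t\prec u\otimes s$, where $\mu^{*n}=p^{(n)}(e,\cdot)$.

\begin{lemma}\label{lem:radius}
There are $C$ and $\lambda\in(0,1)$ such that $p^{(n)}(s,t)\le C\lambda^nd_t/d_s$ for all $n$, $s$ and $t$.
\end{lemma}

\bp
We have $p^{(n)}(s,t)=(A^n\delta_s,\delta_t)d_t/d_s$, where $A=\sum_r\mu(r)d_r^{-1}\lambda_r$ has norm at most $\mu(I)$. So we may assume that $\mu(I)=1$ and $\|\lambda_X\|<d_X$. For large $n$ the operator $B=n^{-1}(A+\dots+A^n)$ is a nontrivial convex combination of $d_X^{-1}\lambda_X$ and a contraction, so $\|B\|<1$. Since $A$ has nonnegative entries, its spectral radius lies in its spectrum. It cannot be $1$, as then $1$ would be in the spectrum of $B$.
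\ep

Put $G_\mu=\sum_{n\ge0}P_\mu^n$, $G_\mu(s,t)=\sum_np^{(n)}(s,t)$ and $g=G_\mu(I_e)=G_\mu(\cdot,e)$. The \emph{Martin kernel} is the map $K_\mu=g^{-1}G_\mu\colon c_c(\Gamma)\to\li(\Gamma)$. The \emph{Martin compactification} $C(\bar\Gamma_{M,\mu})$ is the C$^*$-algebra generated by $c_c(\Gamma)$ and $K_{\check\mu}(c_c(\Gamma))$, and the \emph{Martin boundary} is its quotient by $c_0(\Gamma)$, see~\cite{NT1}.

Applying $G_\mu$ to~\eqref{eq:right} with $q=I_e$ we get, for $T\in B(H_z)\subset c_c(\Gamma)$,
\begin{equation}\label{eq:Green}
G_\mu(T)_x=d_z(\iota\otimes R_z^*)(g_{x\otimes\bar z}\otimes T)(\iota\otimes R_z)=\sum_{a\in I}g(a)\frac{d_ad_z}{d_x}\sum_{v\in\OO(x,a\otimes z)}\psi_v(T).
\end{equation}

\subsection{The classical Green function}

By Lemma~\ref{lem:radius} and the strong Markov property,
\begin{equation}\label{eq:Gbasic}
G_\mu(s,t)\le G_\mu(t,t)\le C,\qquad G_\mu(s,u)G_\mu(u,t)\le C\,G_\mu(s,t),\qquad g(s)\le C\lambda^{|s|/S}.
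\end{equation}
Uniform irreducibility gives a constant $C_H\ge1$ for which Harnack's inequality holds:
\begin{equation}\label{eq:Harnack}
G_\mu(s',t')\le C_H^{\dist(s,s')+\dist(t,t')}G_\mu(s,t).
\end{equation}
Since $g(s)=d_s^{-2}\sum_n\mu^{*n}(\bar s)$, the function $g$ does not change if we reverse the tensor product on $\Rep G$. Harnack's inequality for the reversed category shows that for every $V$ the ratios $g(t)/g(s)$, $t\prec s\otimes V$, lie in a compact subset of $(0,\infty)$.

We use Ancona's theorem~\cite{A} in the following form, see~\cite[Section~27]{W}.

\begin{theorem}\label{thm:Ancona}
For every $k$ there is $C_k$ such that $G_\mu(s,t)\le C_kG_\mu(s,u)G_\mu(u,t)$ whenever $(s|t)_u\le k$. The functions $K_\mu(I_u)=G_\mu(\cdot,u)/g$, $u\in I$, extend continuously to $\bar I$, and together with $c_c(I)$ they generate $C(\bar I)$.
\end{theorem}

The cited theorem applies to uniformly irreducible stochastic matrices of bounded range and spectral radius less than one on hyperbolic graphs. The case $\mu(I)<1$ reduces to this by the Doob transform with respect to any positive harmonic function. The functions $K_\mu(I_u)$ are, up to constant factors, the classical Martin kernels of the walk defined by $\check\mu$.

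\section{Gromov boundary of a hyperbolic quantum group}\label{s2}

Let $k\ge0$ and $b,x\in I$. A \emph{$k$-segment from $b$ to $x$} is an isometry $v\in\Mor(x,X\otimes b)$, where $X\in\Rep G$ is such that
$$
|X|\le|x|-|b|+k.
$$
Such a segment exists if and only if $(b|x)\ge|b|-k/2$. For $h\in\li(\Gamma)$ put
$$
\partial_v(h)=(1\otimes h_b)v-vh_x.
$$
We define the \emph{Gromov compactification} $\BB$ of $\Gamma$ as the set of $h\in\li(\Gamma)$ such that, for every $k$,
\begin{equation}\label{eq:B}
\|\partial_v(h)\|+\|\partial_v(h^*)\|\to0\ \ \text{as}\ \ b\to\infty,\ \ \text{uniformly over $k$-segments $v$ from $b$}.
\end{equation}
Since $\partial_v(hh')=(1\otimes h_b)\partial_v(h')+\partial_v(h)h'_x$, this is a unital C$^*$-algebra. It contains $c_0(\Gamma)$, and we call $\BB_\infty=\BB/c_0(\Gamma)$ the \emph{Gromov boundary}. If $(x|\xi)\ge n$, then there is a $2\delta$-segment from $\xi_n$ to $x$. It follows that
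$$
\BB\cap\li(I)=C(\bar I).
$$
In particular, for a hyperbolic group we recover the usual compactification.

\begin{example}
The following quantum groups are hyperbolic, as is any quantum group with the same fusion rules as one of them.

(i) The duals of $SU_q(2)$, $0<|q|\le1$, and of free orthogonal and free unitary quantum groups. Their Cayley graphs are trees. The duals of the quantum permutation groups $S_N^+$, $N\ge4$, have the fusion rules of $SO(3)$, so their Cayley graphs are half-lines.

(ii) Free products of hyperbolic, or finite, quantum groups. By the fusion rules in~\cite{Wa}, the Cayley graph consists of copies of the graphs of the factors, glued at single vertices in a tree-like way.

(iii) The duals of the free wreath products $G\wr_*S_N^+$, $N\ge4$, with $\hat G$ hyperbolic or finite. By~\cite{LT,FP}, the irreducible representations are indexed by words $w$ in $\Irr(G)$. The words $\gamma w$, $\gamma\in\Irr(G)$, span a copy of the graph of $\hat G$, whose unit ball is joined to $w$. These pieces are again glued in a tree-like way.

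(iv) Graph products~\cite{CF} of finite quantum groups $\hat G_i$ over a finite graph without induced squares. If $U$ is the sum of all irreducible representations of all $G_i$, the Cayley graph is that of the graph product of groups of orders $|\Irr(G_i)|$, which is hyperbolic by~\cite{M}. For a pentagon with nontrivial vertex groups it has one end.
\end{example}

We will have to verify~\eqref{eq:B} for elements of a special form. Fix $V\in\Rep G$ and a bounded real function $f$ on the set of pairs $(s,t)$ with $t\prec s\otimes V$. Let $p^s_t\in\End(s\otimes V)$ be the projection onto the $t$-isotypic component, and put
$$
f_s=\sum_{t\prec s\otimes V}f(s,t)p^s_t.
$$
We regard $f=(f_s)_s$ as a self-adjoint element of $\li(\Gamma)\otimes B(H_V)$. For $v\in\Mor(x,X\otimes b)$ put
$$
\eps(v)=\|(\iota_X\otimes f_b)v-vf_x\|_2 .
$$
This is a seminorm in $v$. By~\eqref{eq:norms}, the slices $(\iota\otimes\omega)(f)$, $\omega\in B(H_V)^*$, belong to $\BB$ if $\eps(v)\to0$ along $k$-segments as in~\eqref{eq:B}.

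The partial trace $\iota\otimes\tr_V$ takes scalar values on $\End(b\otimes V)$. Hence, for isometric $v$, the unital completely positive map $\psi_v\colon\End(b\otimes V)\to\End(x\otimes V)$ preserves the traces. Consequently
$$
\nu_v(t,t')=\tr(\psi_v(p^b_t)p^x_{t'})
$$
is a probability measure with marginals $\nu_b$ and $\nu_x$, where $\nu_s(t)=\tr(p^s_t)\ge d_V^{-2}$ for $t\prec s\otimes V$. It is supported on pairs with $t'\prec X\otimes t$, so with $\dist(t,t')\le|X|$. Expanding the square we get
\begin{equation}\label{eq:coupling}
\eps(v)^2=\tr(f_b^2)+\tr(f_x^2)-2\tr(f_x\psi_v(f_b))=\sum_{t,t'}\nu_v(t,t')|f(b,t)-f(x,t')|^2.
\end{equation}
Let $\eps(x,n,b)$ be the supremum of $\eps(v)$ over all isometries $v\in\Mor(x,X\otimes b)$ with $|X|\le n$. By decomposing $X$ into irreducibles we see that it suffices to take $X=U^{\otimes n}$.

\begin{lemma}\label{lem:eps}
{\rm(i)} For all $s,s'\in I$ and $t\prec s\otimes V$ there is $t'\prec s'\otimes V$ such that, with $n=\dist(s,s')$,
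$$
\dist(t,t')\le n\quad\text{and}\quad|f(s,t)-f(s',t')|\le d_V\,\eps(s',n,s).
$$

{\rm(ii)} If $v\in\Mor(x,X\otimes c)$ and $w\in\Mor(c,Y\otimes b)$ are isometries, then each of the numbers $\eps(v)$, $\eps(w)$ and $\eps((\iota\otimes w)v)$ is at most the sum of the other two.

{\rm(iii)} We have $\eps(x,n_1+n_2,b)\le\max_c\eps(x,n_1,c)+\max_c\eps(c,n_2,b)$, where $c$ runs over the vertices with $\dist(x,c)\le n_1$ and $\dist(c,b)\le n_2$.
\end{lemma}

\bp
Part (i) follows from~\eqref{eq:coupling}, as $\nu_s(t)\ge d_V^{-2}$. For (ii), note that
$$
\partial_{(\iota\otimes w)v}(f)=(\iota\otimes\partial_w(f))v+(\iota\otimes w)\partial_v(f),
$$
and the two summands have $2$-norms $\eps(w)$ and $\eps(v)$, since $\psi_v$ preserves the traces.

For (iii), put $Y=U^{\otimes n_2}\otimes b$ and take an isometry $v\in\Mor(x,U^{\otimes n_1}\otimes Y)$. With $Z=\iota\otimes f_b-f_Y$ we have
$$
\partial_v(f)=(\iota\otimes Z)v+\big((\iota\otimes f_Y)v-vf_x\big).
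$$
Decomposing $Y$ into irreducibles, we see that the second summand has $2$-norm at most $\max_c\eps(x,n_1,c)$. The element $Q=(\iota\otimes\tr_V)(Z^*Z)\in\End(Y)$ satisfies $w^*Qw=\eps(w)^2$ for all isometries $w\in\Mor(c,Y)$, so its $c$-isotypic block has norm $\eps(c,n_2,b)^2$. The squared $2$-norm of the first summand is $v^*(\iota\otimes Q)v$, and only the blocks with $\dist(x,c)\le n_1$ contribute to it.
\ep

\section{Identification of the Martin boundary}\label{s3}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a hyperbolic discrete quantum group and $\mu$ an admissible measure on $I$. Then the Martin compactification $C(\bar\Gamma_{M,\mu})$ is equal to the Gromov compactification $\BB$. In particular, the Martin boundary is $\BB_\infty$, it does not depend on $\mu$, and $\BB$ does not depend on the generating representation $U$.
\end{theorem}

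Since $\check\mu$ is also admissible, it suffices to prove that $\BB$ equals the C$^*$-algebra $\MB$ generated by $c_c(\Gamma)$ and $K_\mu(c_c(\Gamma))$. By Theorem~\ref{thm:Ancona} we have $C(\bar I)\subset\MB$.

For $V\in\Rep G$ we apply the constructions of Section~\ref{s2} to the function
$$
f(s,t)=f^V(s,t)=\frac{g(t)}{g(s)},\qquad\text{so that}\quad f^V_s=g(s)^{-1}g_{s\otimes V}.
$$
From now on $\eps$ always refers to this function. By~\eqref{eq:Green}, the space $K_\mu(B(H_z))$ consists exactly of the slices of $f^{\bar z}$. Thus $f^V$ is an invertible element of $\MB\otimes B(H_V)$, and $\MB$ is generated by $c_c(\Gamma)$ and the slices of the elements $f^V$. For $y\in c_c(\Gamma)$ the image of $\Dhat(K_\mu(y))$ in $\li(\Gamma)\otimes B(H_V)$ is $(f^V)^{-1}(K_\mu\otimes\iota)\Dhat(y)$. It follows that
\begin{equation}\label{eq:inv}
(h_{s\otimes V})_{s\in I}\in\MB\otimes B(H_V)\quad\text{for all}\ \ h\in\MB.
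\end{equation}

The following two propositions will be proved in Section~\ref{s4}.

\begin{proposition}\label{prop:lifts}
Let $V\in\Rep G$ and $\xi\in\partial I$.

{\rm(i)} There is a finite set $\Sigma\subset(0,\infty)$ such that the distance from $f(s,t)$ to $\Sigma$ tends to zero as $s\to\xi$ conically, uniformly in $t\prec s\otimes V$. We call the point of $\Sigma$ nearest to $f(s,t)$ the \emph{label} of $(s,t)$.

{\rm(ii)} There is $n_0$ such that for $n\ge n_0$ every $t\prec\xi_n\otimes V$ is the term $t_n$ of a path $(t_j)_{j\ge n_0}$ for which $t_j\prec\xi_j\otimes V$, $|t_{j+1}|=|t_j|+1$, and the label of $(\xi_j,t_j)$ does not depend on $j$.
\end{proposition}

We call the paths in (ii) \emph{horizontal lifts} of $\xi$. Each of them converges to a point of $\partial I$. As $\xi_j\otimes V$ has at most $d_V^2$ components, the set of these limit points is finite. We denote it by $\xi V$.

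\begin{proposition}\label{prop:segments}
For all $V$ and $k$ we have $\eps(v)\to0$ as $b\to\infty$, uniformly over $k$-segments $v$ from $b$.
\end{proposition}

We also need to know that the limit and the label of a horizontal lift determine its length up to an error that is independent of $V$. Put
$$
k_0=\max\{2\delta,\ 4\delta S\log C_H/\log\lambda^{-1}\}.
$$

\begin{lemma}\label{lem:shift}
If two horizontal lifts $(t_n)_n$ and $(t'_n)_n$ have the same limit and the same label, then $|t'_n|\le|t_n|+k_0$.
\end{lemma}

\bp
The number $m=|t'_n|-|t_n|$ does not depend on $n$. Assume that it is positive, and let $\eta$ be the common limit. The vertices $t'_n$ and $t_{n+m}$ have equal lengths and $D_\eta\le\delta$ at both, so $\dist(t'_n,t_{n+m})\le4\delta$. Equality of the labels gives $g(t'_n)/g(t_n)\to1$. Hence $\liminf_ng(t_{n+m})/g(t_n)\ge C_H^{-4\delta}$. Comparing this with the last inequality in~\eqref{eq:Gbasic} we get $\lambda^{m/S}\ge C_H^{-4\delta}$.
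\ep

\bp[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:segments} shows that $\MB\subset\BB$. Conversely, let $h\in\BB$. We will only use that
\begin{equation}\label{eq:weakB}
\|\psi_v(h_b)-h_x\|\to0\ \ \text{as}\ \ b\to\infty,\ \ \text{uniformly over $k_0$-segments $v$ from $b$ to $x$}.
\end{equation}
Fix $\gamma>0$ and $\xi\in\partial I$. We will find $h'\in\MB$ such that $\|h_x-h'_x\|\le3\gamma$ for all $x$ in a neighborhood of $\xi$. Since $\MB$ contains $c_c(\Gamma)$ and $C(\bar I)$, a partition of unity then shows that $h\in\MB$.

Choose $z=\xi_l$ such that $\|\psi_v(h_z)-h_x\|\le\gamma$ for all $k_0$-segments $v$ from $z$, and apply Proposition~\ref{prop:lifts} to $V=\bar z$. For $n\ge l$ we have $\xi_n\prec U^{\otimes(n-l)}\otimes z$, so $\xi_n\otimes\bar z$ has a component of length $n-l$. Hence there is a horizontal lift $(a_n)_n$ with $|a_n|=n-l$. Let $\eta$ be its limit and $\sigma$ its label. Take a continuous function $\varphi_1\ge0$ on $(0,\infty)$ that is $1$ near $\sigma$ and $0$ near the other points of $\Sigma$. Take also $\varphi_2\in C(\bar I)$, $\varphi_2\ge0$, that is $1$ near $\eta$ and $0$ near the other points of $\xi\bar z$. Put
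$$
q(x,a)=\varphi_1(f^{\bar z}(x,a))\varphi_2(a)\qquad(a\prec x\otimes\bar z).
$$
By~\eqref{eq:inv} this function defines an element of $\MB\otimes B(H_{\bar z})$. Taking its slices, we see from~\eqref{eq:right} that for every $T\in B(H_z)$ the formula
$$
F(T)_x=\sum_{a\prec x\otimes\bar z}q(x,a)\frac{d_a}{d_x}\sum_{v\in\OO(x,a\otimes z)}\psi_v(T)
$$
defines an element $F(T)\in\MB$. In particular, $F(1)\in\BB\cap\li(I)=C(\bar I)$.

For large $n$ we have $q(\xi_n,a_n)=1$, so $F(1)(\xi)\ge d_z^{-1}>0$. For large $n$ it is also true that every $a$ with $q(\xi_n,a)\ne0$ lies on a horizontal lift with limit $\eta$ and label $\sigma$, because each component lies on a horizontal lift and has $D_{\eta'}(a)\le\delta$ for the limit $\eta'\in\xi\bar z$ of that lift. By Lemma~\ref{lem:shift} we then have $|a|\le n-l+k_0$. Thus all isometries that contribute to $F(h_z)_{\xi_n}$ are $k_0$-segments, and
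$$
\|F(h_z)_{\xi_n}-F(1)(\xi_n)h_{\xi_n}\|\le\gamma F(1)(\xi_n).
$$
Put $h'=F(h_z)/F(1)(\xi)$. Then $\limsup_n\|(h-h')_{\xi_n}\|\le\gamma$. The element $h-h'$ satisfies~\eqref{eq:weakB}, and there is a $k_0$-segment from $\xi_n$ to every $x$ with $(x|\xi)\ge n$. So for sufficiently large $n$ we get $\|(h-h')_x\|\le3\gamma$ for all such $x$.
\ep

\begin{remark}
The proof shows that~\eqref{eq:weakB} already characterizes $\BB$. If the Cayley graph is a tree, we can take $\delta=0$, and then $k_0=0$. For the duals of free orthogonal and free unitary quantum groups, \eqref{eq:weakB} then becomes the definition of the compactifications in~\cite{VV} and~\cite{VVV}. So Theorem~\ref{thm:main} contains the main result of~\cite{MN} and, for finitely supported measures, its orthogonal analogue in~\cite{VV}.
\end{remark}

\section{Estimates of the Martin kernel}\label{s4}

In this section we prove Propositions~\ref{prop:lifts} and~\ref{prop:segments}. Unless stated otherwise, constants may depend on $\mu$ and $V$.

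\subsection{The conditioned walk}

Consider the following random process. When at $s$, it chooses $r\in\supp\mu$, $s'\in I$ and $w\in\OO(s,\bar r\otimes s')$ with probability
$$
\mu(r)\frac{d_{s'}}{d_rd_s}\frac{g(s')}{g(s)}
$$
and moves to $s'$. These probabilities are bounded away from zero. They add up to $1$ for $s\ne e$, and at $e$ the process is killed with the remaining probability. Let $s_j$ be the position at time $j$, and let $v_j\in\Mor(s_0,\bar r_1\otimes\dots\otimes\bar r_j\otimes s_j)$ be the composition of the first $j$ chosen isometries. We write $\PP_s$ and $\E_s$ when $s_0=s$, and all quantities are zero after killing. By~\eqref{eq:left},
\begin{equation}\label{eq:path}
P_\mu^j(gh)_s=g(s)\,\E_s[\psi_{v_j}(h_{s_j})]\qquad(h\in\li(\Gamma)).
\end{equation}
The process survives until time $j$ with probability at most $C\lambda^j/g(s)\le C'\lambda^jC_H^{|s|}$. Hence its lifetime $\zeta$ satisfies
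\begin{equation}\label{eq:life}
\E_s[\zeta^2]\le C(1+|s|)^2.
\end{equation}

Denote by $\tilde P$ the transition matrix of $(s_j)_j$. Its Green function is $\tilde G(s,u)=G_\mu(s,u)g(u)/g(s)$, and by Theorem~\ref{thm:Ancona} it extends continuously to $s\in\bar I$. If $D_\xi(s)\le k$, then the same theorem gives $\tilde G(\xi_n,s)\ge C_k^{-1}$ for all $n$ with $(e|\xi_n)_s\le k$, so for all large $n$. Together with~\eqref{eq:Gbasic} this yields
\begin{equation}\label{eq:conical}
\tilde G(\xi,s)\ge C_k^{-1}\quad\text{and}\quad\tilde G(s,u)\le C\,C_k\,\tilde G(\xi,u)\qquad(D_\xi(s)\le k,\ u\in I).
\end{equation}

Fix $V$. We have $(\iota-P_\mu\otimes\iota)\Dhat(g)=\Dhat(I_e)$, and this vanishes on $s\otimes V$ if $|s|>|V|$. Therefore
\begin{equation}\label{eq:harmonic}
f_s=\E_s[\psi_{v_1}(f_{s_1})]\qquad(|s|>|V|).
\end{equation}
We can lift $(s_j)_j$ to a classical Markov chain $(s_j,t_j)_j$ with $t_j\prec s_j\otimes V$. Namely, when at $(s,t)$, choose $w$ and $s'$ as above and then choose $t'$ with probability $\nu_w(t',t)/\nu_s(t)$. Then $\dist(t_j,t_{j+1})\le S$. Multiplying~\eqref{eq:harmonic} by $p^s_t$ and taking traces, we see that $f$ is harmonic for this chain on the set $|s|>|V|$.

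Put $\Phi_n(s)=\tr(f_s^n)$. Since $f>0$, Jensen's inequality gives $\tilde P\Phi_n(s)\ge\Phi_n(s)$ for $|s|>|V|$. Let $\kappa_n(s)$ be the difference for these $s$, and $\kappa_n(s)=0$ otherwise. By~\eqref{eq:coupling} and~\eqref{eq:harmonic} the function $\kappa=\kappa_2$ satisfies
\begin{equation}\label{eq:kappa}
\kappa(s)=\E_s[\eps(v_1)^2]\qquad(|s|>|V|).
\end{equation}
For $N>|V|$ and $s\in\bar I$ define the tail energy $\EE_N(s)=\sum_{|u|\ge N}\tilde G(s,u)\kappa(u)$.

\begin{lemma}\label{lem:energy}
For every $\xi\in\partial I$ we have $\EE_N(\xi)<\infty$, so $\EE_N(\xi)\to0$ as $N\to\infty$. As $s\to\xi$ conically, $\EE_N(s)\to\EE_N(\xi)$, $\kappa(s)\to0$, and each of the functions $\Phi_n(s)$ has a limit.
\end{lemma}

\bp
Write $(1-\tilde P)\Phi_n=\alpha_n-\kappa_n$, with $\alpha_n$ finitely supported. Since $\Phi_n$ is bounded and the lifetime is finite,
\begin{equation}\label{eq:Riesz}
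\Phi_n=\tilde G\alpha_n-\tilde G\kappa_n.
\end{equation}
The function $\tilde G\alpha_n$ is continuous on $\bar I$, so $\tilde G\kappa_n$ is bounded on $I$. By Fatou's lemma, $\sum_u\tilde G(\xi,u)\kappa_n(u)<\infty$. All assertions now follow from~\eqref{eq:conical} and dominated convergence.
\ep

For $F\subset I$ let $T_F$ be the number of times $j$ with $s_j\in F$. Let $\tau_N$ be the first time $j$ with $|s_j|<N$.

\begin{lemma}\label{lem:occupation}
There is $C$ such that for all $N>|V|$, $s\in I$ and $F\subset I$ we have $\E_s[\eps(v_{\tau_N})^2]\le\EE_N(s)$ and
$$
\E_s\Big[\sum_{j\colon s_j\in F}\eps(v_j)^2\Big]\le C\,\EE_N(s)^{1/2}\,\E_s[T_F^2]^{1/2}+C\max_{|u|<N}\E_u[T_F].
$$
\end{lemma}

\bp
Put $Y_j=\eps(v_j)^2=\Phi_2(s)+\Phi_2(s_j)-2\tr(f_s\psi_{v_j}(f_{s_j}))$. These variables are uniformly bounded. By~\eqref{eq:harmonic} the last term is a martingale up to time $\tau=\tau_N$. So $(Y_{j\wedge\tau})_j$ is a submartingale with $Y_0=0$ and expected increments $\kappa(s_j)$, which gives the first inequality. It also shows that the terms with $j<\tau$ contribute at most $\E_s[T_FY_\tau]\le\E_s[T_F^2]^{1/2}(C\,\E_s[Y_\tau])^{1/2}$. The remaining terms are estimated by the strong Markov property at time $\tau$.
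\ep

\begin{lemma}\label{lem:local}
For all $n$ and $\xi$ we have $\eps(s,n,s')\to0$ as $s\to\xi$ conically, uniformly in $s'$.
\end{lemma}

\bp
By~\eqref{eq:kappa} and Lemma~\ref{lem:energy}, $\eps(w)\to0$ for all isometries $w$ that the process can choose at $s$. By Lemma~\ref{lem:eps}(ii) the same holds for all possible values of $v_j$, with $j$ fixed. For given $r_1,\dots,r_j$ and $s'$ these values form an orthonormal basis of $\Mor(s,\bar r_1\otimes\dots\otimes\bar r_j\otimes s')$, a space of bounded dimension. It remains to recall that $\eps$ is a seminorm and every irreducible representation embeds into some $\bar r_1\otimes\dots\otimes\bar r_j$.
\ep

Combining this with Lemma~\ref{lem:eps}(i), we get a statement that will be used repeatedly.

\begin{corollary}\label{cor:flat}
Suppose that $s\to\xi$ conically, $\dist(s,s')$ stays bounded and $t\prec s\otimes V$. Then there are $t'\prec s'\otimes V$ with $\dist(t,t')\le\dist(s,s')$ and $f(s,t)-f(s',t')\to0$.
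\end{corollary}

\bp[Proof of Proposition~\ref{prop:lifts}]
By Lemma~\ref{lem:energy}, the distribution of $f(s,\cdot)$ with respect to $\nu_s$ converges weakly as $s\to\xi$ conically. Since $\nu_s(t)\ge d_V^{-2}$, every limit point of the numbers $f(s,t)$ is an atom of mass at least $d_V^{-2}$ of the limit distribution. This proves (i).

For (ii), choose isometries $w_n\in\Mor(\xi_{n+1},U\otimes\xi_n)$. On the support of $\nu_{w_n}$ we have $\dist(t,t')\le1$, so the integer $|t|+1-|t'|$ is nonnegative. Its mean is $\beta_n-\beta_{n+1}$, where $\beta_n=\sum_t\nu_{\xi_n}(t)(|t|-n)$ is bounded. Hence the $\nu_{w_n}$-measure of the set of pairs with $|t'|\ne|t|+1$ tends to zero. By Lemma~\ref{lem:local} and~\eqref{eq:coupling}, so does the measure of the set of pairs with different labels. Once the union of these sets has measure less than $d_V^{-2}$, every $t\prec\xi_n\otimes V$ and every $t'\prec\xi_{n+1}\otimes V$ belongs to a pair outside it. So we can continue a given component both forward and backward.
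\ep

\subsection{Segments near a ray}

Square summability of the increments does not by itself control long segments. To handle them we compare an arbitrary segment with the paths of the random walk. This is made possible by the following inequality, in which it is essential that the constant does not depend on $W$.

\begin{lemma}\label{lem:domination}
For every $k$ there is $C'_k$ with the following property. For all $\xi\in\partial I$ and $W\in\Rep G$, if $n$ is large enough, then $\psi_v(f^W_{\xi_n})\le C'_kf^W_{\xi_m}$ for all $m$ and all $k$-segments $v$ from $\xi_n$ to $\xi_m$.
\end{lemma}

\bp
The projections $p^{\xi_m}_{t'}$ are central in $\End(\xi_m\otimes W)$. So it suffices to show that $f^W(\xi_n,t)\le C'_kf^W(\xi_m,t')$ when $\nu_v(t,t')>0$. For such a pair $\dist(t,t')\le m-n+k$, and in particular $m\ge n-k$.

Take a horizontal lift whose $m$-th term is $t'$, and let $t''$ be its $n$-th term. Then $|t''|=|t'|-m+n\le|t|+k$. Hence
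$$
(t|t')\ge\tfrac12(|t|+|t''|-k)\ge|t''|-k,\qquad(t'|t'')=\min\{|t'|,|t''|\}\ge|t''|-k.
$$
It follows that $(e|t)_{t''}=|t''|-(t|t'')\le k+\delta$. By Theorem~\ref{thm:Ancona} and~\eqref{eq:Gbasic} we get $g(t)\le C\,C_{k+\delta}\,g(t'')$, with $C$ depending only on $\mu$. Finally, $(\xi_n,t'')$ and $(\xi_m,t')$ have the same label, so $f^W(\xi_n,t'')\le2f^W(\xi_m,t')$ for large $n$.
\ep

\begin{lemma}\label{lem:near}
For all $\xi$ and $k$ we have $\eps(v)\to0$ as $b\to\xi$, uniformly over $k$-segments $v$ from $b$ to $x$ with $D_\xi(b)\le k$ and $D_\xi(x)\le k$.
\end{lemma}

\bp
Compose $v$ on both sides with isometries of bounded length that join $b$ and $x$ to the ray. By Lemmas~\ref{lem:eps}(ii) and~\ref{lem:local}, after increasing $k$ we may assume that $b=\xi_n$ and $x=\xi_m$.

Fix $z=\xi_l$ and put $A=d_zg(z)f^{\bar z}$. Write $\RR$ for the morphisms of the form $\iota\otimes R_z\otimes\iota_V$. By~\eqref{eq:Green} and~\eqref{eq:path}, for $T\in\End(z\otimes V)$ we have
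$$
\RR^*(A_s\otimes T)\RR=\E_s\Big[\sum_{j\colon s_j=z}\psi_{v_j}(T)\Big].
$$
For $T=1$ this is the scalar $\tilde G(s,z)$. Consider the morphisms
$$
\Theta_s=(\iota_{s\otimes\bar z}\otimes f_z)\RR-\RR f_s\in\Mor(s\otimes V,s\otimes\bar z\otimes z\otimes V).
$$
Expanding and using~\eqref{eq:coupling} we get
$$
\beta(s):=\tr\big(\Theta_s^*(A_s\otimes\iota)\Theta_s\big)=\E_s\Big[\sum_{j\colon s_j=z}\eps(v_j)^2\Big].
$$
The variable $T_{\{z\}}$ is dominated by a geometric variable with mean $G_\mu(z,z)\le C$. So Lemma~\ref{lem:occupation} gives
\begin{equation}\label{eq:beta}
\beta(s)\le C\,\EE_N(s)^{1/2}+C\max_{|u|<N}\tilde G(u,z),
\end{equation}
with $C$ independent of $z$ and $N$.

Now let $v\in\Mor(x,X\otimes b)$ be our segment. The terms containing $f_z$ cancel in the difference
$$
v\Theta_x-(\iota_X\otimes\Theta_b)v=\RR\big((\iota_X\otimes f_b)v-vf_x\big).
$$
Apply the norm $Z\mapsto\|(\iota_X\otimes A_b^{1/2}\otimes\iota)Z\|_2$. The right hand side has squared norm $\tilde G(b,z)\eps(v)^2$. The morphism $(\iota_X\otimes\Theta_b)v$ has squared norm $\beta(b)$. The morphism $v\Theta_x$ has squared norm $\tr(\Theta_x^*(\psi_v(A_b)\otimes\iota)\Theta_x)$, and by Lemma~\ref{lem:domination} this is at most $C'_k\beta(x)$ for large $n$. Thus
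$$
\tilde G(b,z)^{1/2}\eps(v)\le\beta(b)^{1/2}+(C'_k\beta(x))^{1/2}.
$$
For $n\ge l$ we have $\tilde G(b,z)\ge C_0^{-1}$ by Theorem~\ref{thm:Ancona}. By~\eqref{eq:beta} and Lemma~\ref{lem:energy} we conclude that
$$
\limsup_{n\to\infty}\,\sup_v\eps(v)^2\le C\,\EE_N(\xi)^{1/2}+C\max_{|u|<N}\tilde G(u,\xi_l),
$$
with $C$ independent of $l$ and $N$. Since $\tilde G(u,\xi_l)\le Cg(\xi_l)/g(u)$, it remains to let $l\to\infty$ and then $N\to\infty$.
\ep

\subsection{Segments away from a ray}

We first show that tensoring on the right almost preserves the distance to a ray, with an error independent of the representation.

\begin{lemma}\label{lem:step}
Let $W\in\Rep G$. Suppose that $s_i\to\xi$ conically, $t_i\prec s_i\otimes W$ and $t_i\to\eta$. Then $|D_\eta(t_i)-D_\xi(s_i)|\le3\delta+1$ for all large $i$.
\end{lemma}

\bp
Put $n=\lceil(s_i|\xi)\rceil$. By~\eqref{eq:ray} and Lemma~\ref{lem:eps}(i) there is $t\prec\xi_n\otimes W$ with $\dist(t_i,t)\le D_\xi(s_i)+2\delta+1$. For large $i$ it lies on a horizontal lift. If $\eta_i\in\xi W$ is the limit of this lift, then $D_{\eta_i}(t_i)\le D_\xi(s_i)+3\delta+1$. As $\xi W$ is finite and $t_i\to\eta$, we have $\eta_i=\eta$ for large $i$. This gives one inequality and shows that $t_i\to\eta$ conically. The other inequality follows by symmetry, since $s_i\prec t_i\otimes\bar W$.
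\ep

The next lemma is the analogue of the fact that a loxodromic element of a hyperbolic group has small displacement only near its axis.

\begin{lemma}\label{lem:axis}
For all $L$ and $\theta>1$ there is $\varrho(L,\theta)$ with the following property. If $W\in\Rep G$, $s_i\to\xi$ conically, $t_i\prec s_i\otimes W$, $\dist(s_i,t_i)\le L$ and $g(t_i)\ge\theta g(s_i)$, then $D_\xi(s_i)\le\varrho(L,\theta)$ for all large $i$.
\end{lemma}

\bp
We drop the index $i$, and write $O(1)$ for quantities bounded in terms of $\delta$ only. Fix $j\in\N$. Put $t^{(0)}=s$ and $t^{(1)}=t$. Applying Corollary~\ref{cor:flat} to the pair $(t^{(l-1)},t^{(l)})$ and the new base point $t^{(l)}$, we successively find $t^{(l+1)}\prec t^{(l)}\otimes W$ with $\dist(t^{(l)},t^{(l+1)})\le L$ and $g(t^{(l+1)})/g(t^{(l)})\ge\theta-o(1)$. Then $t'=t^{(j)}$ satisfies
$$
t'\prec s\otimes W^{\otimes j},\qquad\dist(s,t')\le jL,\qquad g(t')/g(s)\ge\theta^j-o(1).
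$$
Let $n=\lceil(s|\xi)\rceil$. By Corollary~\ref{cor:flat} for $W^{\otimes j}$, there is $u\prec\xi_n\otimes W^{\otimes j}$ with
$$
\dist(t',u)\le\dist(s,\xi_n)\le D_\xi(s)+O(1)\quad\text{and}\quad g(u)/g(\xi_n)\ge\theta^j-o(1).
$$
Both $t'$ and $u$ converge to $\xi$. So Lemma~\ref{lem:step} gives $D_\xi(t')\ge D_\xi(s)-O(1)$ and $D_\xi(u)=O(1)$. Choose $n'$ with $\dist(u,\xi_{n'})=O(1)$. By~\eqref{eq:ray},
$$
D_\xi(t')+|n'-(t'|\xi)|\le\dist(t',\xi_{n'})\le D_\xi(s)+O(1),
$$
so $n'=(t'|\xi)+O(1)$.

Assume that $D_\xi(s)>jL+\delta$ for infinitely many $i$. For these $i$ we have $(s|t')\ge|s|-jL>(s|\xi)+\delta$, so $|(t'|\xi)-(s|\xi)|\le\delta$ by~\eqref{eq:hyp}. Hence $n'=n+O(1)$ and $\dist(u,\xi_n)=O(1)$. Harnack's inequality now gives $\theta^j\le C_H^{O(1)}$. So we can take $\varrho(L,\theta)=jL+\delta$, where $j$ is large enough to violate this bound.
\ep

\begin{lemma}\label{lem:far}
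For every $\xi$ there is $\varrho$ such that, for every $k$, we have $\eps(v)\to0$ as $b\to\xi$ with $D_\xi(b)\ge\varrho+k+1$, uniformly over $k$-segments $v$ from $b$.
\end{lemma}

\bp
Put $B=2\delta+2S+|V|$ and $L=2|V|+2B+4\delta$. Choose $\theta>1$ smaller than all ratios $\sigma/\sigma'$ with $\sigma>\sigma'$ in $\Sigma$, and put $\varrho=\varrho(L,\theta)+3\delta+2$. Throughout the proof, $y$ denotes a vertex close to $\xi$ with $\varrho\le D_\xi(y)\le\varrho+1$.

\smallskip

\emph{Step 1: if $t_1,t_2\prec y\otimes V$ and $\dist(t_1,t_2)\le L$, then $(y,t_1)$ and $(y,t_2)$ have the same label.}

Otherwise we find sequences with $y\to\xi$ and $g(t_2)\ge\theta g(t_1)$. Passing to a subsequence we may assume that $t_1\to\eta$ for some $\eta\in\partial I$. By Lemma~\ref{lem:step} this convergence is conical, and eventually $D_\eta(t_1)\ge\varrho(L,\theta)+1$. Since $t_2\prec t_1\otimes\bar V\otimes V$, this contradicts Lemma~\ref{lem:axis}.

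\smallskip

\emph{Step 2: extension of the labels to the shadow $H=\{s:(s|y)\ge|y|-2\delta-S\}$.}

For $s\in H$ and $t\prec s\otimes V$, call $t_0\prec y\otimes V$ an \emph{ancestor} of $(s,t)$ if $\dist(t,t_0)\le\dist(s,y)$. Ancestors exist by Lemma~\ref{lem:eps}(i), and they satisfy $(t|t_0)\ge(s|y)-|V|\ge|y|-B$. Suppose that $(s',t')$ is another such pair, with an ancestor $t'_0$, and that
\begin{equation}\label{eq:close}
(t|t')\ge|y|-B.
\end{equation}
Then $(t_0|t_0')\ge|y|-B-2\delta$, so $\dist(t_0,t'_0)\le L$. By Step~1 the labels of $(y,t_0)$ and $(y,t'_0)$ coincide. Note that~\eqref{eq:close} holds if $\dist(t,t')\le S$, and in particular if $t=t'$. So we can define $\ell(s,t)\in\Sigma$ as the label of any ancestor. The function $\ell$ takes the same value at pairs satisfying~\eqref{eq:close}, and it is constant along the chain $(s_j,t_j)_j$ as long as $s_j\in H$.

\smallskip

\emph{Step 3: $f(s,t)-\ell(s,t)\to0$ as $y\to\xi$, uniformly in $s$ with $(s|y)\ge|y|-\delta$ and $t\prec s\otimes V$.}

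Start the chain at $(s,t)$, and let $\tau$ be the first time $j$ with $(s_j|y)<|y|-2\delta$. Up to and including this time $s_j$ lies in $H$, so that $|s_j|>|V|$. Therefore
\begin{equation}\label{eq:stop}
f(s,t)-\ell(s,t)=\E[f(s_\tau,t_\tau)-\ell(s_\tau,t_\tau)].
\end{equation}
Let $u$ be a possible value of $s_\tau$. Since $(u|y)<(s|y)-\delta$, inequality~\eqref{eq:hyp} gives $(u|s)\le(u|y)+\delta$. Hence
$$
(s|u)_y=|y|-(s|y)+(s|u)-(u|y)\le2\delta,\qquad(e|u)_y=|y|-(u|y)\le2\delta+S.
$$
Applying Theorem~\ref{thm:Ancona} twice and then~\eqref{eq:Gbasic}, we get
$$
\PP_s(s_\tau=u)\le\frac{G_\mu(s,u)g(u)}{g(s)}\le C\,G_\mu(y,u)G_\mu(u,y).
$$
As in~\cite[Section~4]{MN}, the sum of these products is controlled by the spectral radius:
$$
\PP_s(\dist(s_\tau,y)>M)\le C\sum_{n\ge M/S}(n+1)p^{(n)}(y,y)\le C'\sum_{n\ge M/S}(n+1)\lambda^n.
$$
On the other hand, fix $M$ and suppose that $\dist(s_\tau,y)\le M$. By Corollary~\ref{cor:flat}, the pair $(s_\tau,t_\tau)$ has an ancestor $t_0$ with $f(s_\tau,t_\tau)-f(y,t_0)=o(1)$, and $f(y,t_0)-\ell(s_\tau,t_\tau)=o(1)$ by Proposition~\ref{prop:lifts}(i). These estimates are uniform as $y\to\xi$. So the claim follows from~\eqref{eq:stop} by letting $y\to\xi$ and then $M\to\infty$.

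\smallskip

\emph{Step 4.} Let $v\in\Mor(x,X\otimes b)$ be a $k$-segment with $D_\xi(b)\ge\varrho+k+1$. Let $y$ be the first vertex with $D_\xi(y)\ge\varrho$ on a geodesic from $e$ to $b$. Then $D_\xi(y)\le\varrho+1$ and $|y|\le|b|-k$. Since $\varrho>\delta$, inequality~\eqref{eq:hyp} gives $(y|\xi)\ge(b|\xi)-\delta$, so $y\to\xi$ as $b\to\xi$. We have $(b|y)=|y|$ and $(b|x)\ge|y|$, hence $(x|y)\ge|y|-\delta$. Thus Step~3 applies to both $b$ and $x$. If $\nu_v(t,t')>0$, then
$$
(t|t')\ge\tfrac12(|b|+|x|-2|V|-|X|)\ge|b|-|V|-k/2\ge|y|-B,
$$
so $\ell(b,t)=\ell(x,t')$ by Step~2. By~\eqref{eq:coupling} we conclude that $\eps(v)\to0$.
\ep

\bp[Proof of Proposition~\ref{prop:segments}]
By compactness of $\bar I$ it suffices to show that $\eps(x,n,b)\to0$ when $b\to\xi\in\partial I$ and $\dist(b,x)\le n\le|x|-|b|+k$. Put $\varrho'=\varrho+k+1$, with $\varrho$ as in Lemma~\ref{lem:far}. That lemma covers the case $D_\xi(b)\ge\varrho'$, and Lemma~\ref{lem:near} covers the case when $D_\xi(b)$ and $D_\xi(x)$ are both less than $\varrho'$. So assume that $D_\xi(b)<\varrho'\le D_\xi(x)$.

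For $0\le j\le n$ let $Q_j$ be the set of vertices $c$ with $\dist(b,c)\le j$ and $\dist(c,x)\le n-j$. For $c\in Q_j$ we have
$$
j\le|c|-|b|+k,\qquad n-j\le|x|-|c|+k.
$$
So the lengths of the elements of $Q_j$ differ by at most $k$, and $(c|x)\ge|c|-k/2$. By~\eqref{eq:hyp} the diameter of $Q_j$ is at most $2k+2\delta$. We have $Q_0=\{b\}$ and $Q_n=\{x\}$, and every element of $Q_{j-1}$ is within distance $1$ of $Q_j$. Take the smallest $j$ such that $D_\xi\ge\varrho'$ on $Q_j$. Then also $D_\xi\le\varrho'+2k+2\delta+1$ on $Q_j$, and the points of $Q_j$ converge to $\xi$ together with $b$. Uniformly in $c\in Q_j$, we get $\eps(c,j,b)\to0$ by Lemma~\ref{lem:near} and $\eps(x,n-j,c)\to0$ by Lemma~\ref{lem:far}. It remains to apply Lemma~\ref{lem:eps}(iii).
\ep

For the applications we record the following consequence.

\begin{corollary}\label{cor:uniform}
For every $V$ we have $\sup_{s\in I}\EE_N(s)\to0$ as $N\to\infty$.
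\end{corollary}

\bp
For an isometry $v\in\Mor(x,X\otimes b)$ we have $|\Phi_2(b)^{1/2}-\Phi_2(x)^{1/2}|\le\eps(v)$. So $\Phi_2\in\BB\cap\li(I)=C(\bar I)$ by Proposition~\ref{prop:segments}. By~\eqref{eq:Riesz}, the restriction of $\EE_N$ to $I$ extends continuously to $\bar I$, and by Lemma~\ref{lem:energy} the boundary values are the numbers $\EE_N(\xi)$. Thus the functions $\EE_N$ are continuous on $\bar I$ and decrease to zero pointwise. Dini's theorem applies.
\ep

\section{Minimality and the Poisson boundary}\label{s5}

The Martin compactification is by definition generated by the Martin kernels as an algebra. We now show that it is already their closed linear span. For free unitary quantum groups this strengthens the remark at the end of~\cite[Section~3]{MN}.

\begin{theorem}\label{thm:dense}
If $\Gamma$ is hyperbolic and $\mu$ is admissible, then $K_\mu(c_c(\Gamma))$ is dense in $\BB$.
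\end{theorem}

\bp
Consider the set of $h\in\li(\Gamma)$ such that $\sup_s\E_s\|\partial_{v_{\tau_N}}(h)\|\to0$ as $N\to\infty$. It is a closed subalgebra containing $c_c(\Gamma)$. By~\eqref{eq:norms}, Lemma~\ref{lem:occupation} and Corollary~\ref{cor:uniform}, it contains the slices of all $f^V$, which form a self-adjoint set. Hence it contains $\MB=\BB$. So every $h\in\BB$ is the norm limit of the elements $h^{(N)}$ defined by
$$
h^{(N)}_s=\E_s[\psi_{v_{\tau_N}}(h_{s_{\tau_N}})].
$$
By~\eqref{eq:path} and the Markov property, $y=(\iota-P_\mu)(gh^{(N)})$ vanishes at all $s$ with $|s|\ge N$, so $y\in c_c(\Gamma)$. Again by~\eqref{eq:path}, $P_\mu^j(gh^{(N)})\to0$ pointwise. Therefore $G_\mu(y)=gh^{(N)}$, that is, $h^{(N)}=K_\mu(y)$.
\ep

Let $\mu$ be an admissible probability measure. We recall some results from~\cite[Section~3]{NT1}. Denote by $(\cdot,\cdot)_{\hat\psi}$ the KMS inner product of the right Haar weight of $\Gamma$. A positive functional $\omega$ on the Martin boundary \emph{represents} the element $h\in\prod_sB(H_s)$ determined by
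$$
\omega(K_{\check\mu}(y))=(y,h)_{\hat\psi}\qquad(y\in c_c(\Gamma)).
$$
This element is positive and $P_\mu$-harmonic, and every positive harmonic element arises in this way. The unit is represented by a KMS state $\omega_1$. Let $\mathcal N$ be the von Neumann algebra generated by the boundary in the GNS representation of $\omega_1$, with cyclic vector $\Omega$ and modular conjugation $J$. There is a normal unital completely positive map $K^*$, the \emph{Poisson integral}, from $\mathcal N$ to the von Neumann algebra $H^\infty(\Gamma,\mu)$ of bounded harmonic elements. For $a\ge0$ the element $K^*(a)$ is represented by the functional $(\,\cdot\,JaJ\Omega,\Omega)$.

\begin{corollary}\label{cor:Poisson}
Let $\Gamma$ be hyperbolic and $\mu$ an admissible probability measure. Then every positive $P_\mu$-harmonic element is represented by a unique positive functional on $\BB_\infty$, and the Poisson integral is a $*$-isomorphism $\pi_{\omega_1}(\BB_\infty)''\to H^\infty(\Gamma,\mu)$.
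\end{corollary}

\bp
Uniqueness follows from Theorem~\ref{thm:dense} for $\check\mu$. We thus have an additive bijection between the cones of positive functionals and of positive harmonic elements. It maps the order interval $[0,\omega_1]$ onto $[0,1]$. By the Radon--Nikodym theorem, $a\mapsto(\,\cdot\,JaJ\Omega,\Omega)$ is a bijection of $[0,1]\subset\mathcal N$ onto $[0,\omega_1]$. Hence $K^*$ is a unital order isomorphism, and so a Jordan isomorphism by Kadison's theorem. A completely positive unital map that preserves squares of self-adjoint elements is multiplicative.
\ep

For free quantum groups the Poisson boundary was identified in~\cite{VV,VVV0,VVV} by other methods.

\section{Exactness and the Akemann--Ostrand property}\label{s6}

Let $C_r(G)$ act on $L^2(G)$ by left multiplication. Denote by $C_r^{\mathrm{right}}(G)$ the norm closure of the algebra of right multiplications by elements of $\C[G]$. It is the image of $C_r(G)$ under conjugation by the modular conjugation of the Haar state. Following Isono~\cite{Is}, we call $\Gamma$ \emph{bi-exact} if $C_r(G)$ is exact and there is a unital completely positive map
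$$
\theta\colon C_r(G)\otimes_{\min}C_r^{\mathrm{right}}(G)\to B(L^2(G))
$$
such that $\theta(y\otimes y')-yy'$ is compact for all $y$ and $y'$.

\begin{theorem}\label{thm:biexact}
Every hyperbolic discrete quantum group $\Gamma=\hat G$ is bi-exact. Consequently $L^\infty(G)$ is generalized solid: the relative commutant of any diffuse von Neumann subalgebra that is the range of a faithful normal conditional expectation is injective. If $G$ is of Kac type, then $L^\infty(G)$ is solid.
\end{theorem}

The assertions about $L^\infty(G)$ follow from bi-exactness by~\cite{O} and~\cite[Theorem~2.5]{VV}. As in Vergnioux's proof for quantum Cayley trees~\cite{V}, we construct $\theta$ from an isometry that cuts an element into two pieces. We weight all possible cuts by the Green function.

Fix an admissible measure $\mu$, for instance one with $\mu(I)<1$. Let $L^2_s\subset L^2(G)$ be the span of the matrix coefficients of $s$. By the orthogonality relations, sending the coefficient $(U_s\alpha,\alpha')$ to $d_s^{-1/2}\,\overline{\rho^{-1/2}\alpha'}\otimes\alpha$, where $\rho$ is the Woronowicz character, identifies $L^2_s$ unitarily with $\bar H_s\otimes H_s$. We let $\li(\Gamma)$ act on the factors $H_s$. The multiplication $m$ on $\C[G]$ has a formal adjoint $m^*\colon\C[G]\to\prod_{a,b}L^2_a\otimes L^2_b$. Under our identifications its component $L^2_x\to L^2_a\otimes L^2_b$ is
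$$
\Big(\frac{d_ad_b}{d_x}\Big)^{1/2}\sum_{v\in\OO(x,a\otimes b)}\bar v\otimes v.
$$

For $n\in\N$ put $\chi(s)=\chi_n(s)=\min\{1,\max\{0,2-|s|/n\}\}$, and put $\chi_\infty=1$. For $n\in\N\cup\{\infty\}$ define $W^0_n=(g^{1/2}\otimes\chi g^{1/2})m^*$. On $L^2_x$ we have
$$
W^0_n=\sum_{a,b}\sum_{v\in\OO(x,a\otimes b)}\omega(v)^{1/2}\chi(b)\,\bar v\otimes v,\qquad\text{where}\quad\omega(v)=g(a)g(b)\frac{d_ad_b}{d_x}.
$$
The isometries $\bar v$ have mutually orthogonal ranges, also for different $x$. By~\eqref{eq:Green} and~\eqref{eq:path}, for fixed $x$ and $b$,
\begin{equation}\label{eq:weights}
\sum_{a,v}\omega(v)\psi_v(T)=g(b)G_\mu(T)_x=g(x)\,\E_x\Big[\sum_{j\colon s_j=b}\psi_{v_j}(T)\Big]\qquad(T\in B(H_b)).
\end{equation}
It follows that $(W_n^0)^*W_n^0$ is the central function $Z=G_\mu(\chi^2g)$, which is finite by~\eqref{eq:life}. The conditioned walk has to reach $e$ by steps of size at most $S$, so
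\begin{equation}\label{eq:Z}
Z(x)=g(x)\,\E_x\Big[\sum_j\chi(s_j)^2\Big]\ge g(x)\frac{\min\{n,|x|\}}{S}.
\end{equation}
We get isometries $W_n=W_n^0Z^{-1/2}\colon L^2(G)\to L^2(G)\otimes L^2(G)$.

\begin{lemma}\label{lem:W}
Let $y\in C_r^{\mathrm{right}}(G)$. Then the essential norm of $W_ny-(1\otimes y)W_n$ tends to zero as $n\to\infty$, and the operator $W_\infty y-(1\otimes y)W_\infty$ is compact.
\end{lemma}

\bp
It suffices to consider right multiplications by the coefficients $u_{ij}$ of a representation $V$. They are the entries of the bounded operator $\VV$ on $L^2(G)\otimes H_V$ defined by $\VV(\alpha\otimes e_j)=\sum_i\alpha u_{ij}\otimes e_i$. We have $(h\otimes1)\VV=\VV\Dhat(h)$ for $h\in\li(\Gamma)$. The adjoint of a right multiplication by an element of $\C[G]$ is again such an operator, so associativity gives $(m^*\otimes1)\VV=\VV_{23}(m^*\otimes1)$. Hence
$$
(W_n\otimes1)\VV=\VV_{23}W'\Dhat(Z)^{-1/2},\qquad\text{where}\quad W'=\big(g^{1/2}\otimes\Dhat(\chi g^{1/2})\big)(m^*\otimes1).
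$$
So we have to estimate the essential norm of $W'\Dhat(Z)^{-1/2}-W_n\otimes1$. This operator maps the finite dimensional spaces $L^2_x\otimes H_V$ to mutually orthogonal subspaces. Its essential norm is therefore the upper limit, as $x\to\infty$, of the norms of its restrictions to these spaces.

On $L^2_x\otimes H_V$ we have, with $f=f^V$,
$$
W'=\sum_{a,b,v}\omega(v)^{1/2}\,\bar v\otimes(\iota_a\otimes\chi_{b\otimes V}f_b^{1/2})v.
$$
By~\eqref{eq:weights} we get $W'^*W'=(G_\mu\otimes\iota)\Dhat(\chi^2g)=\Dhat(Z)$. Thus $W'\Dhat(Z)^{-1/2}$ is the isometric part in the polar decomposition of $Z(x)^{-1/2}W'$. Similarly, $W_n\otimes1$ is the isometric part of $(W_n\otimes1)f_x^{1/2}$. The operators $f_x$ and $f_x^{-1}$ are uniformly bounded, so it is enough to estimate
$$
\gamma_n(x)=Z(x)^{-1}\|W'-(W_n^0\otimes1)f_x^{1/2}\|^2.
$$

Assume that $n\ge|V|$, and put $F=\{b:|b|\le3n\}$. We have $\|\chi_{b\otimes V}-\chi(b)\|\le|V|/n$, and both terms vanish for $b\notin F$. By~\eqref{eq:norms} and~\eqref{eq:coupling} we also have $\|(\iota\otimes f_b^{1/2})v-vf_x^{1/2}\|\le C\eps(v)$. Since $\eps(v)^2$ is an affine function of $\psi_v$, we can use~\eqref{eq:weights} to obtain
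$$
\gamma_n(x)\le\frac{C}{Z(x)}\sum_{b\in F}\sum_{a,v}\omega(v)(\eps(v)^2+n^{-2})=\frac{Cg(x)}{Z(x)}\,\E_x\Big[\sum_{j\colon s_j\in F}(\eps(v_j)^2+n^{-2})\Big].
$$
Applying~\eqref{eq:life} at the first visit to $F$, we get $\E_x[T_F^2]\le C(1+\min\{n,|x|\})^2$. So Lemma~\ref{lem:occupation} and~\eqref{eq:Z} give, for $x\ne e$ and all $N>|V|$,
$$
\gamma_n(x)\le C\Big(\EE_N(x)^{1/2}+\frac{N}{\min\{n,|x|\}}+n^{-2}\Big).
$$
By Corollary~\ref{cor:uniform} it follows that $\lim_n\limsup_x\gamma_n(x)=0$ and $\lim_x\gamma_\infty(x)=0$.
\ep

\bp[Proof of Theorem~\ref{thm:biexact}]
We first prove exactness. No nonzero $y\in C_r^{\mathrm{right}}(G)$ is compact. Indeed, let $\Omega=1\in L^2(G)$ and let $(u^s_{i1})_i$ be a column of $s\in I$. As $y$ commutes with $C_r(G)$,
$$
\|y\Omega\|^2=\sum_i\|y\,u^s_{i1}\Omega\|^2\le\|y|_{L^2_s}\|^2.
$$
For compact $y$ the right hand side tends to zero as $s\to\infty$, and $\Omega$ is separating.

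For finite $n$ the range of $W_n$ lies in $L^2(G)\otimes E_n$, where $E_n=\bigoplus_{|b|\le2n}L^2_b$ is finite dimensional. So the map $y\mapsto W_n^*(1\otimes y)W_n$ factors through $B(E_n)$ by unital completely positive maps. By Lemma~\ref{lem:W}, modulo the compact operators these maps converge pointwise to the identity map. Thus the embedding of $C_r^{\mathrm{right}}(G)$ into the Calkin algebra is nuclear. Hence this algebra is exact~\cite[Theorem~3.9.1]{BO}, and so is $C_r(G)$.

Next, the definition of $W_\infty$ is symmetric in the two tensor factors. The category $\Rep G$ with the reversed tensor product is the representation category of a compact quantum group. It has the same function $g$, and its Cayley graph is isomorphic to ours by the map $s\mapsto\bar s$. So the estimates of Section~\ref{s4} hold for it. The mirror image of the proof of Lemma~\ref{lem:W}, with $\VV$ replaced by $e_j\otimes\alpha\mapsto\sum_ie_i\otimes u_{ij}\alpha$, then shows that $W_\infty y-(y\otimes1)W_\infty$ is compact for all $y\in C_r(G)$. Therefore the map
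$$
\theta(y\otimes y')=W_\infty^*(y\otimes y')W_\infty
$$
has the required properties.
\ep

\begin{remark}
Combining Theorem~\ref{thm:biexact} with the first corollary in the introduction of~\cite{Is}, we see that if $G$ is of Kac type and $\hat G$ is hyperbolic and weakly amenable, then $L^\infty(G)$ is strongly solid.
\end{remark}

\end{document}
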